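\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}

\begin{document}

\begin{center}
{\Large A short proof of spectral universality for random matrices\\[3pt]
with martingale difference entries}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip\bigskip
\textbf{Abstract}
\end{center}

Merlev\`ede, Peligrad and Peligrad showed that a symmetric random matrix whose
entries are martingale differences in the lexicographic order has the same
spectral asymptotics as a Gaussian matrix, under a Lindeberg condition and a
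mixing condition on the conditional variances. We give a short proof of both
forms of their theorem, in probability and almost sure. The two follow from one
pathwise inequality, which needs only Taylor's formula, elementary resolvent
bounds and Azuma's inequality. One hypothesis of the almost sure theorem is
dropped. The same inequality gives the semicircle law for stationary fields
with two moments.

\section{Introduction}

The semicircle law of Wigner (1958) holds for independent entries under a
Lindeberg condition, by a theorem of Pastur (1973). G\"otze and Tikhomirov
(2006), Adamczak (2011) and G\"otze \textit{et al.} (2012) relaxed independence
to martingale-type conditions in which each entry is conditioned on all the
others. Merlev\`ede, Peligrad and Peligrad (2013), referred to below as MPP,
conditioned only on the preceding entries, and required the conditional
variance to be close to the variance only given the distant past. They proved
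that the Stieltjes transform is then close to that of a Gaussian matrix.

Their proof follows Lindeberg's method in the form given by Chatterjee (2006).
With independent rows the Stieltjes transform is concentrated, and it is enough
to compare expectations. With martingale entries this reduction is not
available in advance, and MPP estimate the random sums in the Lindeberg
expansion one by one. This involves truncating and recentering the entries, a
second Gaussian matrix, Gaussian interpolation, and a moment inequality proved
by blocking and Burkholder's inequality. For almost sure convergence the sums
are estimated again, with fourth moments and two levels of truncation.

Later comparison theorems concern other forms of dependence. Merlev\`ede and
Peligrad (2014) treat independent rows, and Banna \textit{et al.} (2015) treat
$K$-dependent fields and functions of i.i.d.\ fields. Closer to our argument,
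Yaskov (2015) replaces the adapted columns of a Gram matrix one at a time and
uses the boundedness of each increment. He assumes a conditional law of large
numbers for quadratic forms and obtains convergence in probability; see also
Yaskov (2025) on Gram matrices with dependence.

Our proof rests on the following observation. Group the terms of the Lindeberg
sum by rows \emph{before} expanding them, and integrate out the Gaussian
variables. The result is an adapted sum of $n$ terms, each of which is $O(1/n)$
however large the entries are, because changing a row is a perturbation of rank
two. By Azuma's inequality, each term may be replaced by its conditional
expectation given the distant rows, with a total error tending to zero almost
surely. This uses no assumption on the dependence. Taylor's formula is then
applied only under a conditional expectation, where the first-order term
vanishes and the second-order term is bounded by the mixing coefficient. The
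matrix is never truncated, and none of the auxiliary steps listed above is
needed.

The separate ingredients are known. From MPP we keep the lexicographic
replacement and the idea of setting the neighbouring entries to zero in the
second derivative. The derivative bounds, and the use of Lindeberg's method
under Pastur's condition, are due to Chatterjee (2005, 2006). Combining a rank
bound with a martingale inequality is the standard proof of concentration for
independent rows (Bai and Silverstein, 2010, Chapter 2; El Karoui, 2009).
Integrating out a Gaussian future is usual in martingale central limit theory
(Bolthausen, 1982), and the decomposition in Lemma \ref{lln} is the one used
for mixingales (McLeish, 1975).

Section 2 states the two comparison theorems and Section 3 their consequences
for limit laws. The proofs are in Section 4, apart from two elementary lemmas
proved in Section 5.

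We write $A\ll B$ when $A\leq cB$ with a constant $c$ depending only on the
point $z$ at which the Stieltjes transforms are evaluated.

\section{Results}

Let $X=(X_{ij})_{(i,j)\in\mathbb{Z}^{2}}$ be a field of centered real random
variables with finite variances $\sigma_{ij}^{2}$. Let $Y=(Y_{ij})$ be a field
of independent $\mathcal{N}(0,\sigma_{ij}^{2})$ variables, independent of $X$.
Put $T_{n}=\{(i,j):1\leq j\leq i\leq n\}$. Let $\mathbb{X}_{n}$ be the
symmetric matrix of order $n$ with entry $n^{-1/2}X_{ij}$ at each $(i,j)\in
T_{n}$. Its empirical spectral distribution function
$\mathbf{F}^{\mathbb{X}_{n}}$ has Stieltjes transform
\[
S^{\mathbb{X}_{n}}(z)=\frac{1}{n}\mathrm{Tr}(\mathbb{X}_{n}-z\mathbf{I}_{n})^{-1},
\qquad z\in\mathbb{C}^{+}=\{\operatorname{Im}z>0\}.
\]
The matrix $\mathbb{Y}_{n}$ is built from $Y$ in the same way.

Write $(u,v)\lex(i,j)$ if $u<i$, or if $u=i$ and $v\leq j$. For an integer
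$a\geq1$, let
\begin{align*}
B_{ij}^{a}&=\{(u,v)\in\mathbb{Z}^{2}:(u,v)\lex(i,j),\ \max(|u-i|,|v-j|)\geq a\},\\
\cF_{ij}^{a}&=\sigma(X_{uv}:(u,v)\in B_{ij}^{a},\ v\leq u),\\
w_{ij}^{a}&=|\E(X_{ij}^{2}-\sigma_{ij}^{2}\,|\,\cF_{ij}^{a})|.
\end{align*}
The martingale difference condition is
\begin{equation}
\E(X_{ij}\,|\,\cF_{ij}^{1})=0\quad\text{a.s. for all }1\leq j\leq i.
\label{mart}
\end{equation}
The first statement is Theorem 1 of MPP.

\begin{theorem}\label{prob}
Suppose that \eqref{mart} holds, together with
\begin{gather}
\sup_{n}\frac{1}{n^{2}}\sum_{(i,j)\in T_{n}}\sigma_{ij}^{2}<\infty,\label{bound}\\
\lim_{a\to\infty}\limsup_{n\to\infty}\frac{1}{n^{2}}\sum_{(i,j)\in T_{n}}\E w_{ij}^{a}=0,\label{mix}\\
\lim_{n\to\infty}\frac{1}{n^{2}}\sum_{(i,j)\in T_{n}}
\E\big(X_{ij}^{2}I(|X_{ij}|>\varepsilon\sqrt{n})\big)=0
\quad\text{for every }\varepsilon>0.\label{lind}
\end{gather}
Then $S^{\mathbb{X}_{n}}(z)-S^{\mathbb{Y}_{n}}(z)\to0$ in probability for every
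$z\in\mathbb{C}^{+}$.
\end{theorem}

The second is Theorem 2 of MPP, without their requirement that $h(x)/x$ be
non-increasing.

\begin{theorem}\label{as}
Let $h\geq1$ be a non-decreasing function with $\sum_{n}(nh(n))^{-1}<\infty$.
Suppose that \eqref{mart} holds, together with
\begin{gather}
C:=\sup_{i,j}\E\big(X_{ij}^{2}h(|X_{ij}|)\big)<\infty,\label{mom}\\
\lim_{a\to\infty}\limsup_{n\to\infty}\frac{1}{n^{2}}\sum_{(i,j)\in T_{n}}w_{ij}^{a}=0
\quad\text{a.s.}\label{mixas}
\end{gather}
Then $S^{\mathbb{X}_{n}}(z)-S^{\mathbb{Y}_{n}}(z)\to0$ a.s. for every
$z\in\mathbb{C}^{+}$.
\end{theorem}

\begin{remark}
As in MPP, the variables and the $\sigma$-fields in Theorem \ref{prob} may
depend on $n$. The proof needs no change.
\end{remark}

\section{Applications}

Probability measures converge weakly to a given probability measure if and only
if their Stieltjes transforms converge to its transform on $\mathbb{C}^{+}$
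(Bai and Silverstein, 2010, Theorem B.9). By equicontinuity, a countable dense
set of points suffices. Passing to subsequences in the case of convergence in
probability, we recover Corollaries 3 and 4 of MPP.

\begin{corollary}
Let $\mathbf{F}$ be a nonrandom distribution function. In the setting of
Theorem \ref{prob}, if $\mathbf{F}^{\mathbb{Y}_{n}}$ converges weakly to
$\mathbf{F}$ in probability, so does $\mathbf{F}^{\mathbb{X}_{n}}$. In the
setting of Theorem \ref{as}, the same holds for almost sure convergence.
\end{corollary}

For stationary fields two moments are enough. Here we use the $\sigma$-fields
$\widetilde{\cF}_{ij}^{a}=\sigma(X_{uv}:(u,v)\in B_{ij}^{a})$, which are
compatible with translations.

\begin{theorem}\label{stat}
Let $X$ be strictly stationary, with
\[
\E(X_{00}\,|\,\widetilde{\cF}_{00}^{1})=0\quad\text{and}\quad
\E\Big(X_{00}^{2}\,\Big|\,\bigcap_{a\geq1}\widetilde{\cF}_{00}^{a}\Big)=1
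\quad\text{a.s.}
\]
Then, almost surely, $\mathbf{F}^{\mathbb{X}_{n}}$ converges weakly to the
standard semicircle law.
\end{theorem}

\begin{remark}
This is Theorem 11 of MPP, read with the $\sigma$-fields of their Theorem 13.
The restriction $v\leq u$ has to be omitted in a hypothesis made at the origin
only. Indeed, let $X_{ij}=\epsilon_{j}$ with independent symmetric signs
$\epsilon_{j}$. Then $X_{00}$ is independent of $\cF_{00}^{1}$. But deleting
diagonal blocks of order about $\sqrt{n}$, which hold $O(n^{3/2})$ entries,
leaves a matrix of rank $O(\sqrt{n})$, so the spectral limit is the point mass
at $0$.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{prob}}

Fix $z\in\mathbb{C}^{+}$ and an integer $a\geq1$. For a triangular array
$x\in\mathbb{R}^{T_{n}}$, let $\mathbf{A}(x)$ be the symmetric matrix with
entries $n^{-1/2}x_{ij}$, $(i,j)\in T_{n}$, and let
\begin{equation}
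s(x)=\frac{1}{n}\mathrm{Tr}(\mathbf{A}(x)-z\mathbf{I}_{n})^{-1}.\label{defs}
\end{equation}
Thus $s(X)=S^{\mathbb{X}_{n}}(z)$ and $s(Y)=S^{\mathbb{Y}_{n}}(z)$. The index
$n$ is often left out of the notation. For $i\in\mathbb{Z}$, let $\E_{i}$ be
the conditional expectation given $\cG_{i}=\sigma(X_{uv}:v\leq u\leq i)$. We
have
\begin{equation}
\cG_{i-a}\subseteq\cF_{ij}^{a}\subseteq\cF_{ij}^{1}\subseteq\cG_{i}.\label{incl}
\end{equation}
Steps 1 and 2 use no hypothesis other than \eqref{mart}, and serve for all
three theorems.

\medskip\noindent\textbf{Step 1. Replacing rows.}
Let $Z_{i}$ be the triangular array whose rows $1,\dots,i$ come from $X$ and
whose rows $i+1,\dots,n$ come from $Y$. Put $D_{i}=s(Z_{i})-s(Z_{i-1})$. We
have $\E_{i}s(Z_{i-1})=\E_{i-1}s(Z_{i-1})$, since both sides are obtained by
integrating out $Y$. Hence the following sum telescopes:
\[
\sum_{i=1}^{n}\E_{i}D_{i}=s(X)-\E s(Y).
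\]
Lemma \ref{res} gives $|D_{i}|\ll1/n$, so by Lemma \ref{lln},
\[
s(X)-\E s(Y)-\sum_{i=1}^{n}\E_{i-a}D_{i}\to0\quad\text{a.s.}
\]
This holds for any field $X$ independent of $Y$. For an independent copy of $Y$
every $\E_{i-a}D_{i}$ vanishes, which shows that $s(Y)-\E s(Y)\to0$ a.s.
Therefore
\begin{equation}
s(X)-s(Y)=\sum_{i=1}^{n}\E_{i-a}D_{i}+o(1)\quad\text{a.s.}\label{rows}
\end{equation}

\noindent\textbf{Step 2. Replacing the entries of a row.}
For $(i,j)\in T_{n}$, consider the array that agrees with $X$ before $(i,j)$ in
the lexicographic order, equals $t$ at $(i,j)$, and agrees with $Y$ after
$(i,j)$. Let $g_{ij}(t)$ be the value of $s$ at this array. Then
\[
D_{i}=\sum_{j=1}^{i}\big(g_{ij}(X_{ij})-g_{ij}(Y_{ij})\big).
\]
Let
\[
N_{ij}=\{(u,v):1\leq v\leq u,\ (u,v)\lex(i,j),\ \max(|u-i|,|v-j|)<a\}.
\]
This set contains $(i,j)$ and has at most $2a^{2}$ points, and each point lies
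in at most $2a^{2}$ such sets. Let $\Gamma_{ij}$ be the value of
$\partial^{2}s/\partial x_{ij}^{2}$ at the above array after all its
coordinates in $N_{ij}$ have been set to zero.

Let $M$ be the largest of the numbers $|Y_{ij}|$ and $|X_{uv}|$, $(u,v)\in
N_{ij}$. For $|t|\leq M$, we have changed at most $2a^{2}$ coordinates, each by
at most $M$. The bounds of Lemma \ref{res} on the second and third derivatives
give
\[
|g_{ij}''(t)-\Gamma_{ij}|\ll a^{2}n^{-2}\min(1,M/\sqrt{n}),\qquad|t|\leq M.
\]
Set $\psi(x)=x^{2}\min(1,|x|/\sqrt{n})$. By Taylor's formula at $0$,
\begin{equation}
g_{ij}(X_{ij})-g_{ij}(Y_{ij})=(X_{ij}-Y_{ij})g_{ij}'(0)
+\tfrac12(X_{ij}^{2}-Y_{ij}^{2})\Gamma_{ij}+R_{ij},\label{taylor}
\end{equation}
where $|R_{ij}|\ll a^{2}n^{-2}\psi(M)$, and clearly
$\psi(M)\leq\psi(Y_{ij})+\sum_{(u,v)\in N_{ij}}\psi(X_{uv})$.

Let $\cY$ be the $\sigma$-field generated by the entries of $Y$ other than
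$Y_{ij}$. The bounded variables $g_{ij}'(0)$ and $\Gamma_{ij}$ are measurable
with respect to $\cF_{ij}^{1}\vee\cY$ and $\cF_{ij}^{a}\vee\cY$, respectively.
By independence and \eqref{mart},
\[
\E(X_{ij}-Y_{ij}\,|\,\cF_{ij}^{1}\vee\cY)=0,\qquad
|\E(X_{ij}^{2}-Y_{ij}^{2}\,|\,\cF_{ij}^{a}\vee\cY)|=w_{ij}^{a}.
\]
Both $\sigma$-fields contain $\cG_{i-a}$. So when $\E_{i-a}$ is applied to
\eqref{taylor}, the first term on the right vanishes and the second has modulus
$\ll n^{-2}\E_{i-a}w_{ij}^{a}$. Summing over $T_{n}$ and using \eqref{rows}, we
obtain the basic inequality
\begin{equation}
|s(X)-s(Y)|\ll V_{n}+a^{2}L_{n}+o(1)\quad\text{a.s.},\label{key}
\end{equation}
where $n\to\infty$ with $a$ fixed, and
\[
V_{n}=\frac{1}{n^{2}}\sum_{(i,j)\in T_{n}}\E_{i-a}w_{ij}^{a},\qquad
L_{n}=\frac{1}{n^{2}}\sum_{(i,j)\in T_{n}}
\Big(\E\psi(Y_{ij})+\sum_{(u,v)\in N_{ij}}\E_{i-a}\psi(X_{uv})\Big).
\]

\noindent\textbf{Step 3. Taking expectations.}
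Let $\varepsilon>0$ and
$\ell_{ij}=\E(X_{ij}^{2}I(|X_{ij}|>\varepsilon\sqrt{n}))$. Since
$\sigma_{ij}^{2}\leq\varepsilon^{2}n+\ell_{ij}$, either
$\sigma_{ij}\leq2\varepsilon\sqrt{n}$ or $\sigma_{ij}^{2}\leq2\ell_{ij}$. Thus
\[
\E\psi(X_{ij})\leq\varepsilon\sigma_{ij}^{2}+\ell_{ij},\qquad
\E\psi(Y_{ij})\leq\min(\sigma_{ij}^{2},2\sigma_{ij}^{3}/\sqrt{n})
\leq4\varepsilon\sigma_{ij}^{2}+2\ell_{ij}.
\]
Hence $\E L_{n}\ll a^{2}n^{-2}\sum_{T_{n}}(\varepsilon\sigma_{ij}^{2}+\ell_{ij})$.
As $\varepsilon$ is arbitrary, \eqref{bound} and \eqref{lind} give $\E
L_{n}\to0$. By \eqref{key} and Markov's inequality, for every $\delta>0$,
\[
\limsup_{n\to\infty}\PP(|s(X)-s(Y)|>\delta)\ll\frac{1}{\delta}
\limsup_{n\to\infty}\frac{1}{n^{2}}\sum_{(i,j)\in T_{n}}\E w_{ij}^{a}.
\]
By \eqref{mix}, the right-hand side tends to zero as $a\to\infty$. $\lozenge$

\subsection{Proof of Theorem \ref{as}}

We bound $V_{n}$ and $L_{n}$ almost surely. Put
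$\tau_{ij}=X_{ij}^{2}I(|X_{ij}|>n^{1/8})$ and
\[
U_{n}=\frac{1}{n^{2}}\sum_{(i,j)\in T_{n}}\sum_{(u,v)\in N_{ij}}\E_{i-a}\tau_{uv}.
\]
By monotonicity and \eqref{mom},
\[
\E\max_{2^{r}\leq n<2^{r+1}}U_{n}\leq\frac{1}{4^{r}}\sum_{(i,j)\in T_{2^{r+1}}}
\sum_{(u,v)\in N_{ij}}\E\big(X_{uv}^{2}I(|X_{uv}|>2^{r/8})\big)
\leq\frac{8a^{2}C}{h(2^{r/8})}.
\]
Cauchy's condensation test gives
$\sum_{r\geq0}1/h(2^{r/8})\leq8\sum_{k\geq0}1/h(2^{k})<\infty$, so $U_{n}\to0$
a.s.

Since $\sigma_{ij}^{2}\leq C$, we have $\E\psi(Y_{ij})\leq2C^{3/2}n^{-1/2}$.
Also $\psi(X_{uv})\leq n^{-1/8}+\tau_{uv}$. Hence $L_{n}\leq U_{n}+o(1)\to0$
a.s.

For $n\geq C^{4}$,
\[
w_{ij}^{a}\leq\max\big(\sigma_{ij}^{2},\E(X_{ij}^{2}\,|\,\cF_{ij}^{a})\big)
\leq n^{1/4}+\E(\tau_{ij}\,|\,\cF_{ij}^{a}),
\]
so that $w_{ij}^{a}\leq\min(w_{ij}^{a},n^{1/4})+\E(\tau_{ij}\,|\,\cF_{ij}^{a})$.
By \eqref{incl}, it follows that
\[
V_{n}\leq\sum_{i=1}^{n}\E_{i-a}\xi_{i}+U_{n},\qquad\text{where }\
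\xi_{i}=\frac{1}{n^{2}}\sum_{j=1}^{i}\min(w_{ij}^{a},n^{1/4}).
\]
The variable $\xi_{i}$ is $\cG_{i}$-measurable and bounded by $n^{-3/4}$, so
Lemma \ref{lln} gives $\sum_{i}\E_{i-a}\xi_{i}=\sum_{i}\xi_{i}+o(1)$ a.s. Now
\eqref{key} yields
\[
\limsup_{n\to\infty}|s(X)-s(Y)|\ll\limsup_{n\to\infty}\frac{1}{n^{2}}
\sum_{(i,j)\in T_{n}}w_{ij}^{a}\quad\text{a.s.}
\]
Let $a\to\infty$ and apply \eqref{mixas}. $\lozenge$

\subsection{Proof of Theorem \ref{stat}}

Use $\widetilde{\cF}_{ij}^{a}$ in place of $\cF_{ij}^{a}$, also in the
definition of $w_{ij}^{a}$, and take $\cG_{i}=\sigma(X_{uv}:u\leq i)$. Then
\eqref{mart} and \eqref{incl} hold, and Steps 1 and 2 give \eqref{key} as
before. For $K>0$ we have $\psi(x)\leq K^{3}n^{-1/2}+x^{2}I(|x|>K)$, and
$\E\psi(Y_{ij})\leq2n^{-1/2}$. Thus
$V_{n}+a^{2}L_{n}\leq n^{-2}\sum_{i,j=1}^{n}Q_{ij}+o(1)$, where
\[
Q_{ij}=\E_{i-a}\Big(w_{ij}^{a}+a^{2}\sum_{|u-i|<a,\ |v-j|<a}
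X_{uv}^{2}I(|X_{uv}|>K)\Big).
\]
The field $(Q_{ij})$ is strictly stationary and integrable. By the
multiparameter ergodic theorem (Georgii, 1988, Appendix 14.A), the averages of
such a field over $\{1,\dots,n\}^{2}$ converge a.s. to a variable with mean $\E
Q_{00}$. Hence
\[
\E\limsup_{n\to\infty}|s(X)-s(Y)|\ll\E w_{00}^{a}
+a^{4}\E\big(X_{00}^{2}I(|X_{00}|>K)\big).
\]
Let $K\to\infty$ and then $a\to\infty$. Reverse martingale convergence gives
$\E w_{00}^{a}\to0$, so $s(X)-s(Y)\to0$ a.s. The $Y_{ij}$ are i.i.d.\ standard
Gaussian, so $\mathbf{F}^{\mathbb{Y}_{n}}$ converges a.s. to the semicircle law
(Bai and Silverstein, 2010, Theorem 2.5). The continuity theorem recalled in
Section 3 completes the proof. $\lozenge$

\section{Technical Results}

Both lemmas are standard, and we include their proofs.

\begin{lemma}\label{res}
Let $s$ be given by \eqref{defs} and let $y=\operatorname{Im}z$. Every partial
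derivative of $s$ of order $k\geq1$ is bounded in modulus by
$2\,k!\,y^{-k-1}n^{-1-k/2}$. If $x,x'\in\mathbb{R}^{T_{n}}$ differ in one row
only, then $|s(x)-s(x')|\leq4/(ny)$.
\end{lemma}

\noindent\textbf{Proof.} We use the inequality
$|\mathrm{Tr}\,B|\leq\mathrm{rank}(B)\Vert B\Vert$, where $\Vert\cdot\Vert$ is
the operator norm. The resolvent $G(x)=(\mathbf{A}(x)-z\mathbf{I}_{n})^{-1}$
has norm at most $1/y$, and $\partial G/\partial x_{ij}=-n^{-1/2}GJG$, where
$J=\sqrt{n}\,\partial\mathbf{A}/\partial x_{ij}$ has norm $1$ and rank at most
$2$. A derivative of $s$ of order $k$ is therefore a sum of $k!$ terms $\pm
n^{-1-k/2}\mathrm{Tr}(GJ_{1}G\cdots J_{k}G)$ with matrices $J_{1},\dots,J_{k}$
of this kind. This gives the first claim.

For the second, $\mathbf{A}(x')-\mathbf{A}(x)$ is supported on one row and one
column. So the matrix
$G(x)-G(x')=G(x)(\mathbf{A}(x')-\mathbf{A}(x))G(x')$ has rank at most $2$, and
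its norm is at most $2/y$. $\lozenge$

\begin{lemma}\label{lln}
For each $n$, let $\xi_{n,1},\dots,\xi_{n,n}$ be complex random variables
bounded in modulus by $cn^{-3/4}$, where $c>0$ is a constant. Let $\E_{i}$,
$i\in\mathbb{Z}$, be the conditional expectations along an increasing
filtration, which may depend on $n$. Then, for every fixed integer $a\geq1$,
\[
\sum_{i=1}^{n}(\E_{i}\xi_{n,i}-\E_{i-a}\xi_{n,i})\to0\quad\text{a.s.}
\]
\end{lemma}

\noindent\textbf{Proof.} We may assume that the variables are real. The sum
equals $\sum_{b=0}^{a-1}M_{n,b}$, where
\[
M_{n,b}=\sum_{i=1}^{n}(\E_{i-b}\xi_{n,i}-\E_{i-b-1}\xi_{n,i})
\]
is a sum of $n$ martingale differences bounded by $d=2cn^{-3/4}$. For such a
sum, the inequality of Azuma (1967) states that
$\PP(|M_{n,b}|>\delta)\leq2\exp(-\delta^{2}/(2nd^{2}))$ for all $\delta>0$.
This bound equals $2\exp(-\delta^{2}\sqrt{n}/(8c^{2}))$, which is summable in
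$n$, and the Borel--Cantelli lemma applies. $\lozenge$

\end{document}
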